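\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\cj}[2]{{}^{#1}#2}

\begin{document}
\title{A no-go theorem for quantum $SL(N,\R)$ with $|q|=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q=e^{-i\hbar/2}$, $0<\hbar<\pi$, and $N\geq4$. It is shown that quantum $SL(N,\R)$ does not exist on the Hilbert space level unless $4\pi/\hbar$ is an integer, whatever additional generators are allowed. For $N\geq5$ and all other values of $\hbar$, a quantum matrix with self-adjoint, injective minors is totally positive up to signs of rows and columns. The obstruction comes from a relation among the reflection operators that define the self-adjoint extensions.
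\end{abstract}
\maketitle

\section{Introduction}

The Hopf $*$-algebra $SL_q(N,\R)$, $|q|=1$, is one of the real forms listed by Faddeev, Reshetikhin and Takhtajan \cite{FRT}. Its generators have to be represented by unbounded operators (see \cite{Sch} for $N=2$), and the passage to operator algebras is a problem about self-adjoint extensions. For $SU_q(1,1)$ with real $q$, Woronowicz proved that the analogous problem has no solution \cite{W1}. That obstruction disappears when the group is replaced by a non-connected extension, which is a locally compact quantum group \cite{KK}. Enlarging the group also helps in rank one when $q^2=e^{-i\hbar}$. Woronowicz and Zakrzewski constructed a quantum $ax+b$ group, with $b$ of both signs, for $\hbar=\pi/(2k+3)$ by adding a reflection to the generators \cite{WZ}. With one more generator, Pusz and Woronowicz reached a whole interval of values of $\hbar$ \cite{PW}.

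The constructions that have been extended to higher rank concern the \emph{totally positive part} of the group. We refer to Ip \cite{Ip} for $N=2$, to De Commer, Schrader, Shapiro and Voigt \cite{DSSV} for all $N$, and to \cite{DJM} for the other classical types. They work for continuous ranges of $\hbar$. As far as we know, it has remained open whether the \emph{whole} group $SL(N,\R)$, enlarged as much as necessary, has such a deformation.

We show that \emph{for $N\geq4$ it does not}: $q$ must be of the form $e^{2\pi i/m}$, $m\in\Z$. For $N\geq5$ and any other $q$ in our range, total positivity is forced by self-adjointness. The obstruction is present in a single representation, so it depends neither on the comultiplication nor on additional generators. The precise statement is Theorem \ref{main}.

The proof goes as follows. A maximal family of $q$-commuting minors splits the Hilbert space according to their signs. The other minors can be self-adjoint only if the pieces are glued together by reflection operators. Suitably normalized, these operators satisfy braid relations, and their squares have eigenvalues $1$ and
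\begin{equation}\label{lambda}
\lambda:=-e^{-i\pi^2/\hbar}.
\end{equation}
For a $4\times4$ matrix, a closed chain of 36 Pl\"ucker relations gives four more relations among them. One can then compute a certain element of the affine braid group in two ways, with results $\lambda^{16}$ and $\lambda^8$.

The analytic tool is the quantum exponential function of Woronowicz \cite{W2}. We use it as the quantum dilogarithm is used by Fock and Goncharov \cite{FG}, with the tropical choice of signs of Kashaev and Nakanishi \cite{KN}. The closed chain is the one behind Volkov's proof of Zamolodchikov periodicity \cite{Vo}. The relations we obtain have the form found by Grant and Marsh \cite{GM}, and Lemma \ref{Z} is modelled on van der Lek's presentation of extended Artin groups \cite{vdL}. The passage to $N\geq5$ uses a theorem of B.~Shapiro, M.~Shapiro, Vainshtein and Zelevinsky \cite{SSVZ}.

We do not decide the cases $N\leq3$, nor those in which $4\pi/\hbar$ is an integer but $\pi/\hbar$ is not an odd integer. The rest of the Introduction fixes the framework and states the result.

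\subsection{Quantum minors}\label{minors}
The algebra of real quantum $N\times N$ matrices has hermitian generators $t_{ij}$ satisfying, for $i<j$ and $k<l$,
\begin{gather*}
t_{il}t_{ik}=qt_{ik}t_{il},\qquad t_{jk}t_{ik}=qt_{ik}t_{jk},\qquad t_{il}t_{jk}=t_{jk}t_{il},\\
t_{jl}t_{ik}-t_{ik}t_{jl}=(q-q^{-1})t_{il}t_{jk}.
\end{gather*}
Its quotient by $\det_q=1$ is $SL_q(N,\R)$. The quantum minors $\xi_{A,B}$, including $\xi_{\emptyset,\emptyset}=1$, are hermitian. We identify $\xi_{A,B}$ with the $N$-element subset
$$\bigl([1,N]\setminus\{N+1-a:a\in A\}\bigr)\cup\{N+b:b\in B\}$$
of $[1,2N]=\Z/2N$. Two such sets $I,J$ are \emph{weakly separated} if there are no cyclically ordered $a,b,c,d$ with $a,c\in I\setminus J$ and $b,d\in J\setminus I$. Weakly separated minors satisfy $xy=q^{\pr xy}yx$, where the integer $\pr xy$ is the one determined for generic $q$ \cite{LZ}, \cite[Theorems 1 and 2]{Sc}. We extend $\pr\cdot\cdot$ bilinearly to Laurent monomials in pairwise weakly separated minors. Monomials are always normalized by a power of $q^{1/2}$ so as to be hermitian.

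A \emph{cluster} is a maximal family of pairwise weakly separated minors. It has $N^2+1$ elements \cite{OPS}. Every cluster contains the $2N$ cyclic intervals, which we call \emph{frozen}. They are $1$, $\det_q$, and the minors in the lower left and upper right corners.

Let $a,b,c,d$ be cyclically ordered and disjoint from an $(N-2)$-element set $K$. Write $Kab$ for $K\cup\{a,b\}$, and put $x=Kac$, $x'=Kbd$. The short quantum Pl\"ucker relation \cite{Sc} can be written as
\begin{equation}\label{plucker}
x'=R+S,\qquad \{R,S\}=\{x^{-1}\cdot Kab\cdot Kcd,\ \ x^{-1}\cdot Kad\cdot Kbc\}.
\end{equation}
The two monomials $q^{\pm2}$-commute. We name them so that $\pr RS=2$ and put $T:=S^{-1}R$. A minor $z$ weakly separated from all six minors in \eqref{plucker} has the same commutation exponent with $x'$, $R$ and $S$. Thus
\begin{equation}\label{compat}
\pr Tz=0,\qquad \pr T{x'}=2=-\pr Tx .
\end{equation}
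If a cluster contains the five minors on the right of \eqref{plucker}, replacing $x$ by $x'$ gives another cluster. This operation is a \emph{flip}. Any two clusters are connected by flips \cite{OPS}.

\subsection{Real quantum matrices on a Hilbert space}
From now on $q=e^{-i\hbar/2}$ with $0<\hbar<\pi$. Negative $\hbar$ is covered by complex conjugation. Hilbert spaces are separable, and $\chi(\cdot)$ denotes a spectral projection.

\begin{defi}\label{def}
A \emph{real quantum $N\times N$ matrix} on a Hilbert space $H$ assigns to every minor an injective self-adjoint operator (the identity to the minor $1$), so that:
\begin{itemize}
\item[(R1)] weakly separated minors $x,y$ satisfy the Zakrzewski relation: $\sgn x$ commutes with $y$, and $|x|^{is}y|x|^{-is}=e^{\pr xy\hbar s/2}y$ for $s\in\R$;
\item[(R2)] for every relation \eqref{plucker}, the operator $x'$ extends $R+S$.
\end{itemize}
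It is \emph{totally positive} if all minors are positive operators.
\end{defi}

By (R1), the logarithms of the moduli of pairwise weakly separated minors $x_a$ form a Weyl system. A monomial $\prod x_a^{n_a}$, such as $R$ or $S$, means the self-adjoint operator $\prod(\sgn x_a)^{n_a}\exp(\sum n_a\log|x_a|)$.

\begin{rem}
Relations of these two kinds are interpreted in the same way in \cite{W2,WZ,PW}. Condition (R2) asks only that the Pl\"ucker relation hold on the vectors lying in the domains of all monomials in its five minors. Indeed, averaging the Weyl operators against Gaussians shows that such vectors form a core for $R+S$. Injectivity corresponds to the fact that the zero set of a minor has Haar measure zero. We assume nothing about multiplicities or about the choice of the extensions.
\end{rem}

The signs of the minors of a cluster $\cC$ commute. For $\epsilon\in\FF^{\cC}$ we say that the \emph{sign vector} $\epsilon$ \emph{occurs} if the joint eigenspace $\{\sgn x=(-1)^{\epsilon_x},\ x\in\cC\}$ is non-zero. In the classical group $SL(N,\R)$, every sign vector that is trivial on $1$ and $\det$ is attained on a non-empty open set. We call a real quantum matrix \emph{full} if all these sign vectors occur for some cluster. By Lemma \ref{chain} they then occur for every cluster. Fullness is what distinguishes a model of the whole group from a model of a part of it.

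Multiplying rows and columns by signs, and the minors accordingly, preserves (R1) and (R2). We call this a \emph{sign change}.

\begin{thm}\label{main}
Assume that $4\pi/\hbar$ is not an integer.
\begin{itemize}
\item[a)] If $N\geq5$, every real quantum $N\times N$ matrix is a finite direct sum of sign changes of totally positive ones.
\item[b)] If $N=4$, the same holds for every real quantum matrix whose frozen minors are positive.
\end{itemize}
\end{thm}

\begin{cor}\label{nogo}
If $N\geq4$ and $4\pi/\hbar\notin\Z$, in particular if $q$ is not a root of unity, there is no full real quantum $N\times N$ matrix. Hence no locally compact quantum group has such a matrix affiliated with its von Neumann algebra.
\end{cor}

Indeed, the signs of the frozen minors commute with all minors, so we may pass to the subspace on which the frozen minors are positive. Fullness gives $2^{(N-1)^2}$ sign vectors there, while the theorem allows at most $2^{2N-1}$.

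Section \ref{refl} introduces the reflection operators, and Section \ref{belt} a periodic sequence of clusters. In Section \ref{four} we find the relations among the reflection operators for $N=4$ and derive the condition on $\hbar$. Theorem \ref{main} is proved in Section \ref{pos}. In Section \ref{odd} we check that full matrices do exist when $\pi/\hbar$ is odd, so that some arithmetic hypothesis is necessary. The Appendix states the results we use from elsewhere.

\section{Reflection operators}\label{refl}

Fix a real quantum matrix and a relation \eqref{plucker}. By Theorem \ref{ext} there is a unique reflection operator $\tau$ with $x'=F(T,\tau)^*SF(T,\tau)$, where $F$ is the quantum exponential function. With $\alpha=ie^{i\pi^2/2\hbar}$ we put
$$F_+:=F(T,\tau),\qquad F_-:=F(T^{-1},\tau)^*,\qquad \sigma:=1-\tau^2+\bar\alpha\tau .$$
Since $\tau^2=\chi(T<0)$ and $\bar\alpha^2=\lambda$, the operator $\sigma$ is unitary, and
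\begin{equation}\label{square}
\sigma=1\ \text{ where } T>0,\qquad \sigma^2=\lambda\ \text{ where } T<0 .
\end{equation}
Formula \eqref{inv} of the Appendix reads
\begin{equation}\label{pm}
F_+F_-^*=G\sigma^*,\qquad G:=C\exp\bigl((\log|T|)^2/2i\hbar\bigr).
\end{equation}

\begin{lem}\label{flip}
\begin{itemize}
\item[a)] $\tau$ commutes with every minor that is weakly separated from the six minors in \eqref{plucker}. It anticommutes with $x$ and $x'$.
\item[b)] $x'=F_+^*SF_+=F_-^*RF_-$.
\item[c)] Suppose that two different minors of a cluster can be flipped, and that neither appears in the relation of the other. Then the operators $T,\tau$ of one flip commute with those of the other.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that conjugation by a unitary multiplies $R$, $S$ and $x'$ by the same positive number. By the uniqueness of $\tau$, this unitary commutes with $\tau$. For a minor $z$ as in a), this applies to $\sgn z$ and $|z|^{is}$. In particular $\tau$ commutes with $Kab$, $Kcd$, $Kad$ and $Kbc$. As it anticommutes with $S$ and commutes with $F_+$, it anticommutes with $x$ and $x'$. This proves a).

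We have $G^*|S|G=|R|$ and $\sigma(\sgn S)\sigma^*=\sgn S\sgn T=\sgn R$, so b) follows from \eqref{pm}.

For c), by a) and \eqref{compat} the unitaries $\sigma$, $\sgn T$ and $|T|^{is}$ of the first flip commute with all six minors of the second. Now apply the first observation to the second flip.
\end{proof}

Consider a chain of flips $\cC_0\to\cC_1\to\dots\to\cC_k$ and choose a sign $\pm$ for each flip. Let $F_j$ be the corresponding unitary $F_\pm$. Let $L_j$ be the substitution $x'\mapsto S$ for the sign $+$, and $x'\mapsto R$ for the sign $-$. It is an isomorphism from the lattice of monomials in $\cC_j$ onto that of $\cC_{j-1}$. Put $U_j:=F_1\cdots F_j$, and write $\hat a_j:=U_{j-1}a_jU_{j-1}^*$ for any operator $a_j$ attached to the $j$-th flip.

\begin{lem}\label{chain}
\begin{itemize}
\item[a)] $U_jyU_j^*=L_1\cdots L_j(y)$ for every monomial $y$ in $\cC_j$.
\item[b)] $U_k=\hat F_k\cdots\hat F_1$. Each $\hat T_j$ is a monomial in $\cC_0$, and each $\hat\tau_j$ commutes with $|x|$ for all $x\in\cC_0$.
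\item[c)] The sign vectors occurring for any two clusters correspond under a linear bijection that preserves the frozen coordinates.
\end{itemize}
\end{lem}
\begin{proof}
Statement a) follows from Lemma \ref{flip} by induction, and c) follows from a). The formula in b) is a rearrangement. Finally, $\tau_j$ commutes with the moduli of all monomials in $\cC_{j-1}$, and $U_{j-1}$ carries these onto the moduli of all monomials in $\cC_0$.
\end{proof}

\section{A periodic sequence of clusters}\label{belt}

For $0\leq i,j\leq N$ and $m\in\Z$ let
$$P(i,j;m):=[m+1,m+i]\cup[m+i+j+1,m+j+N]\subset\Z/2N .$$
We also denote this minor by $x_{ij}(n)$, where $n=2m+i+j$ is called the \emph{time}. If $i$ or $j$ equals $0$ or $N$, the minor is frozen. The remaining pairs $v=(i,j)$ form the \emph{grid} $[1,N-1]^2$, with the usual adjacency. Directly from the definition,
\begin{equation}\label{period}
x_{ij}(n)=x_{N-i,N-j}(n+2N).
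\end{equation}
For $v$ in the grid, $P(i,j;m)$ and $P(i,j;m+1)$ are related by \eqref{plucker}, with
$$(a,b,c,d)=(m+1,\ m+i+1,\ m+i+j+1,\ m+j+N+1).$$
For $q=1$ this relation is
\begin{equation}\label{T}
x_{ij}(n-1)\,x_{ij}(n+1)=x_{i+1,j}(n)\,x_{i-1,j}(n)+x_{i,j+1}(n)\,x_{i,j-1}(n).
\end{equation}
On the sides $i\in\{0,N\}$ the same identity holds trivially with the first summand omitted, and on the sides $j\in\{0,N\}$ with the second one omitted. We call the passage from $x_v(n-1)$ to $x_v(n+1)$ \emph{the flip $(v,n)$}. Its monomial $T$ is
$$y_v(n):=\frac{x_{i+1,j}(n)\,x_{i-1,j}(n)}{x_{i,j+1}(n)\,x_{i,j-1}(n)}$$
or the inverse of it.

\begin{lem}
The frozen minors and the minors of times $n$ and $n+1$ form a cluster $\cB_n$.
\end{lem}
\begin{proof}
There are $2N+(N-1)^2=N^2+1$ of them, so it is enough to check weak separation. Take two non-frozen ones, $P$ and $P'$, whose indices and times differ by $\delta i,\delta j,\delta n$. Then $|\delta n|\leq|\delta i|+|\delta j|$. The points $m$, $m+i$, $m+i+j$, $m+j+N$ cut the circle into four arcs, lying alternately inside and outside $P$. In passing to $P'$ they move by the four numbers $\frac12(\delta n\pm\delta i\pm\delta j)$, which are neither all positive nor all negative. So one of the arcs of $P'$ is contained in the corresponding arc of $P$. Then one of the sets $P\setminus P'$, $P'\setminus P$ lies in the opposite arc of $P'$, and the other is disjoint from that arc.
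\end{proof}

The flips of time $n$ lead from $\cB_{n-1}$ to $\cB_n$, and any two of them commute in the sense of Lemma \ref{flip}\,c).

We work mostly in $\cB_0$, which contains one minor $x_v$ for each vertex $v=(i,j)$ of the grid. Let $T_v,\sigma_v$ be the operators of the flip $(v,1)$ if $i+j$ is even, and of the flip $(v,0)$ if $i+j$ is odd. By Lemma \ref{flip}, $\sigma_v$ commutes with the moduli of all minors in $\cB_0$ and with the signs of all of them except $x_v$. It reverses the sign of $x_v$ where $T_v<0$.

For a function $s$ from the grid to $\FF_2$, let $H_s$ be the subspace on which $\sgn T_v=(-1)^{s(v)}$ for all $v$. If $s(v)=0$, then $\sigma_v=1$ on $H_s$. If $s(v)=1$, then $\sigma_v$ maps $H_s$ onto $H_{s'}$, where $s'$ differs from $s$ exactly at the neighbours of $v$.

\begin{lem}\label{braid}
If $v,v'$ are not adjacent, then $\sigma_v$ and $\sigma_{v'}$ commute. If they are adjacent, then $\sigma_v\sigma_{v'}\sigma_v=\sigma_{v'}\sigma_v\sigma_{v'}$.
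\end{lem}
\begin{proof}
For non-adjacent vertices, undo in $\cB_0$ those of the two flips that have time $0$, and apply Lemma \ref{flip}\,c). For adjacent ones use \eqref{square}. If $(s(v),s(v'))$ is $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$, then both sides act on $H_s$ as $1$, $\sigma_{v'}\sigma_v$, $\sigma_v\sigma_{v'}$ or $\lambda$, respectively.
\end{proof}

\section{Generators and relations for $N=4$}\label{four}

In this section $N=4$. We write $\cj ab:=aba^{-1}$, and say that $a$ and $b$ \emph{braid} if $aba=bab$. In that case $\cj{a^{-1}}b=\cj ba$. We name the vertices of the grid
\begin{gather*}
o=(2,2),\qquad b_0=(2,1),\quad b_1=(3,1),\quad b_2=(3,2),\quad b_3=(3,3),\\
b_4=(2,3),\quad b_5=(1,3),\quad b_6=(1,2),\quad b_7=(1,1),
\end{gather*}
and use the same letters for the unitaries $\sigma_v$. The $b_i$, $i\in\Z/8$, form a cycle, and those with odd $i$ are the corners.

\subsection{Relations coming from periodicity}
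First we check that $T=y_v(n)$ for every flip $(v,n)$. For adjacent $v,v'$, compute $\pr{y_v(n)}{y_{v'}(n-1)}$ in two ways by \eqref{compat}. This gives
$$\pr{y_v(n)}{x_v(n+1)}=\pr{y_{v'}(n-1)}{x_{v'}(n)},$$
so it is enough to look at one flip. For $x=P(3,2;0)=t_{12}$ and $x'=t_{43}$ we have $y=\xi_{14,23}\,t_{13}^{-1}t_{42}^{-1}$ and $\pr yx=-2$, as required.

Let $U'$ be the product of the five commuting unitaries of time $1$, with $F_+$ chosen at the corners and $F_-$ at $o$. Let $U''$ be the product with the opposite choices. Denote by $\tau_v(n)$ the reflection operator of the flip $(v,n)$.

\begin{lem}\label{transport}
For $v\in\{b_0,b_4\}$ we have $\tau_v(2)=U'^*\tau_v(0)U'$. For $v\in\{b_2,b_6\}$ we have $\tau_v(2)=U''^*\tau_v(0)U''$.
\end{lem}
\begin{proof}
By \eqref{period}, the 36 flips of times $0,\dots,7$ lead from $\cB_{-1}$ back to $\cB_{-1}$. We apply Lemma \ref{chain} to this chain, first with $v=b_0$. Among the flips of time $0$, and among those of time $2$, we put the flip at $b_0$ first.

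\emph{Choice of signs.} Let $\mu$ be a homomorphism from the lattice of monomials in $\cB_{-1}$ to $\R$. Extend it along the chain by $\mu(x'):=\max(\mu(R),\mu(S))$, and put $\eta_v(n):=\mu(y_v(n))$. Apply the max-plus form of \eqref{T}, or its boundary version, at the four points adjacent to $(i,j)$. The diagonal terms cancel, and we get
\begin{equation}\label{Y}
\eta_{ij}(n-1)+\eta_{ij}(n+1)=\sum_\pm\max(\eta_{i\pm1,j}(n),0)+\sum_\pm\min(\eta_{i,j\pm1}(n),0),
\end{equation}
where terms outside the grid are omitted. The following table is a solution of \eqref{Y}. It gives $\eta_{ij}(n)$ for all $i$ such that $i+j+n$ is odd.
$$\begin{array}{c|rrrrrrrrr}
n&-1&0&1&2&3&4&5&6&7\\\hline
j=1&1&0&-1&0&-2&-3&1&3&2\\
j=2&4&3&2&-3&-3&-1&-2&1&4\\
j=3&2&1&-1&-1&-2&-2&1&2&1
\end{array}$$
Its only zeros are at the flips $(b_0,0)$ and $(b_0,2)$.

By \eqref{compat}, each of the nine monomials $y_v(-1)$, $y_v(0)$ fails to commute with exactly one minor of $\cB_{-1}$, the one at $v$. So there are unitaries $W_r$, $r\in\R$, products of imaginary powers of moduli of minors in $\cB_{-1}$, such that
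$$W_ryW_r^*=e^{r\mu(y)}y$$
for all monomials $y$ in $\cB_{-1}$, where $\mu$ produces the table. In the same way we get $W_r'$ and $\mu'$, close to $\mu$, for which $\eta'_{b_0}(0)$ is slightly negative. Then $\eta'_{b_0}(2)=-\eta'_{b_0}(0)>0$, and all other entries keep their signs. We choose $F_+$ where $\eta'<0$, and $F_-$ where $\eta'>0$. Each substitution $L_j$ then picks a monomial at which the maximum is attained, both for $\mu$ and for all homomorphisms near $\mu'$. Consequently $\mu(\hat T_j)$ and $\mu'(\hat T_j)$ are the values of $\eta$ and $\eta'$ at the $j$-th flip.

\emph{The product around the chain.} For $q=1$ the sixteen non-constant minors of a cluster are algebraically independent, because all entries are rational functions of them. So the composition of the 36 subtraction-free transformations \eqref{T} is the identity, and the same holds for their max-plus versions. Near $\mu'$ the latter composition is the transpose of $L_1\cdots L_{36}$. Hence $L_1\cdots L_{36}$ is the identity.

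By Lemma \ref{chain}\,a), the unitary $U_{36}=\hat F_{36}\cdots\hat F_1$ therefore commutes with $W_r$ and $W_r'$. Conjugation by $W'_r$ fixes $\hat\tau_j$ and multiplies $\hat T_j$ by $e^{r\mu'(\hat T_j)}$. The function $F$ tends to $1$ when its first argument tends to $0$. By our choice of signs, $W_r'\hat F_jW_r'^*\to1$ strongly as $r\to+\infty$, for every $j$. Hence $U_{36}=1$.

Now conjugate by $W_r$ instead. All factors tend to $1$, except those of $(b_0,0)$ and $(b_0,2)$, which are unchanged. Put $T=y_{b_0}(0)$. The identity $\eta_{b_0}(2)=-\eta_{b_0}(0)$ holds on a neighbourhood of $\mu'$, so the monomial $\hat T_j$ of the flip $(b_0,2)$ is $T^{-1}$. We obtain
$$F\bigl(T,\hat\tau_{b_0}(2)\bigr)^*F\bigl(T,\tau_{b_0}(0)\bigr)=1,$$
and formula \eqref{F} gives $\hat\tau_{b_0}(2)=\tau_{b_0}(0)$. The unitaries of time $0$ commute with $\tau_{b_0}(0)$, and the product of those of time $1$ is $U'$. This proves the assertion for $b_0$.

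Equation \eqref{Y} is invariant under the reflections of the grid and under $\eta_{ij}\mapsto-\eta_{ji}$. Applying these symmetries to the table gives the other three cases. The last symmetry reverses the signs at time $1$, so it replaces $U'$ by $U''$.
\end{proof}

\begin{prop}\label{cycle}
The unitary $o$ commutes with $\cj{b_2b_1}{b_0}$, $\cj{b_6b_7}{b_0}$, $\cj{b_2b_3}{b_4}$ and $\cj{b_6b_5}{b_4}$.
\end{prop}
\begin{proof}
Let $e\in\{b_0,b_4\}$ and $f\in\{b_2,b_6\}$, and let $c$ be the corner adjacent to both. The operators $\tau_e(2)$ and $\tau_f(2)$ commute. By Lemma \ref{transport}, $e$ commutes with $\cj{U'U''^*}f$. By \eqref{pm}, $U'U''^*$ equals $(b_1b_3b_5b_7)^{-1}o$ times a product of operators $G^{\pm1}$, and the latter commute with all $\sigma_v$. Each corner other than $c$ commutes with $e$, or with both $o$ and $f$. Therefore $\cj ce$ commutes with $\cj of=\cj{f^{-1}}o$. This means that $\cj{fc}e$ commutes with $o$.
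\end{proof}

\subsection{The affine braid group}
By Lemma \ref{braid} the $b_i$ satisfy the relations of the Artin group of type $\tilde A_7$. So do their conjugates
$$g_i:=u^{-1}b_iu,\qquad u:=b_4b_3b_5b_4 .$$
The half twist $b_3b_5u$ commutes with $b_4$ and interchanges $b_3$ and $b_5$. Using this and the braid relations, we find $g_i=b_i$ for $i=7,0,1$, and
$$g_2=\cj{b_2b_3}{b_4},\qquad g_3=b_5,\qquad g_4=\cj{b_3b_5}{b_4},\qquad g_5=b_3,\qquad g_6=\cj{b_6b_5}{b_4}.$$
Since $u^{-1}b_4b_3=b_4^{-1}b_5^{-1}$ commutes with $b_0,b_1,b_2$, and symmetrically, we also have
$$p:=\cj{g_4g_3g_2g_1}{g_0}=\cj{b_2b_1}{b_0},\qquad p':=\cj{g_4g_5g_6g_7}{g_0}=\cj{b_6b_7}{b_0}.$$
Lemma \ref{braid} and Proposition \ref{cycle} now give:
\begin{equation}\label{rel}
o\ \text{ braids with } g_0,g_4\ \text{ and commutes with }\ g_1,g_2,g_3,g_5,g_6,g_7,p,p'.
\end{equation}

Let $Y_1,\dots,Y_8$ be the commuting elements \eqref{bern} built from the $g_i$. Their ratios lie in the Artin group, so they act on $H$. For a four-element set $I\subset[1,8]$ put
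$$Y_I:=(Y_1Y_2Y_3Y_4)^{-1}\prod_{i\in I}Y_i,$$
and let
$$X:=Y_5Y_4^{-1},\qquad Z:=o\cdot\cj Xo .$$
The set $I$ can be reached from $[1,4]$ by steps, each of which replaces an element $i$ by $i+1$ when the latter is absent. Let $i_1,\dots,i_l$ be such a sequence of steps.

\begin{lem}\label{Z}
$g_{i_l}\cdots g_{i_1}\,Z\,g_{i_1}\cdots g_{i_l}=ZY_I$.
\end{lem}
\begin{proof}
From \eqref{bern} and the rule $\cj{a^{-1}}b=\cj ba$ we get
$$h:=\cj{Y_4}{g_4}=\cj{g_3g_2g_1g_5g_6g_7}{g_0},\qquad \cj{Y_4}{g_3}=\cj{g_3g_2g_1}{p'},\qquad \cj{Y_5^{-1}}{g_5}=\cj{g_5g_6g_7}{p}.$$
The last two elements are $X^{-1}g_3X$ and $X^{-1}g_5X$, and they commute with $o$ by \eqref{rel}. Also, $X$ commutes with $g_1,g_2,g_6,g_7$. Hence $Z$ commutes with $g_i$ for $1\leq i\leq7$, $i\neq4$.

Next, $X=g_4h$, and by \eqref{rel} $o$ braids with $g_4$ and $h$. Therefore
$$g_4Zg_4=g_4og_4\,hoh^{-1}=og_4\,oho\,h^{-1}=og_4ho=ZX .$$

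Now suppose that $i\in I$ and $i+1\notin I$, and let $I'$ be obtained by replacing $i$ by $i+1$. If $i\neq4$, then $Y_I$ is $Y_i$ times an element commuting with $g_i$. So $g_iZY_Ig_i=Zg_iY_Ig_i=ZY_{I'}$. If $i=4$, then $Y_I$ involves neither $Y_4$ nor $Y_5$. So $g_4ZY_Ig_4=ZXY_I=ZY_{I'}$. The lemma follows by induction.
\end{proof}

\subsection{The condition on $\hbar$}
Call a function $s$ on the grid \emph{balanced} if
\begin{equation}\label{bal}
s(b_1)+s(b_5)=s(o)=s(b_3)+s(b_7),\qquad s(b_0)+s(b_2)+s(b_4)+s(b_6)=0 .
\end{equation}
If the frozen minors are positive, then $s(v)$ is the sum of the $\epsilon_{x_{v'}}$ over the neighbours $v'$ of $v$. Every such $s$ is balanced.

\begin{prop}\label{key}
If $H_s\neq0$ for some balanced $s\neq0$, then $4\pi/\hbar\in\Z$.
\end{prop}
\begin{proof}
Balanced functions correspond to vectors $z\in\FF^8$ of even weight, modulo $(1,\dots,1)$, by
$$s(b_i)=z_i+z_{i+1}\quad(z_0=z_8),\qquad s(o)=z_1+z_2+z_5+z_6 .$$
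The unitary $b_i$ permutes the corresponding subspaces by interchanging $z_i$ and $z_{i+1}$. We use the coordinates $w=(z_1,z_2,z_5,z_6,z_3,z_4,z_7,z_8)$, which are obtained by applying $u$, and write $H_w$ for $H_s$. Then:
\begin{itemize}
\item $g_i$ interchanges $w_i$ and $w_{i+1}$. On $H_w$ we have $g_i^2=1$ if $w_i=w_{i+1}$, and $g_i^2=\lambda$ otherwise.
\item $o=1$ on $H_w$ if $w_1+w_2+w_3+w_4=0$. Otherwise $o$ changes $w_1,\dots,w_4$.
\end{itemize}
The elements $X$ and $Y_I$ induce the trivial permutation, so they preserve each $H_w$. In particular,
\begin{equation}\label{Zone}
Z=1\ \text{ on } H_w\quad\text{if}\quad w_1+w_2+w_3+w_4=0 .
\end{equation}

By assumption $H_w\neq0$ for some $w$ of weight $2$ or $4$. A vector of weight $2$ can be permuted to $(1,0,0,0,1,0,0,0)$, and $o$ sends this to a vector of weight $4$. So $H_w\neq0$ for $w=(0,0,0,0,1,1,1,1)$.

Let $I$ be such that $k:=|I\cap[5,8]|$ is even, and evaluate Lemma \ref{Z} on this $H_w$. The product $g_{i_1}\cdots g_{i_l}$ moves the coordinates with indices in $I$ to the first four places. Their sum is zero, so by \eqref{Zone} we may delete $Z$ on both sides. What remains on the left is a nested product of squares. It contributes a factor $\lambda$ for each interchange of two different coordinates, that is, for each pair in $([1,4]\setminus I)\times(I\cap[5,8])$. Thus
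$$Y_I=\lambda^{k^2}\quad\text{on }H_w .$$
But $Y_{\{1,2,5,6\}}Y_{\{3,4,7,8\}}=Y_{\{5,6,7,8\}}$. Hence $\lambda^4\lambda^4=\lambda^{16}$, and so $\lambda^8=1$. By \eqref{lambda} this means $4\pi/\hbar\in\Z$.
\end{proof}

\section{Total positivity}\label{pos}

We return to arbitrary $N\geq4$. A sign vector $\epsilon$ of $\cB_0$ determines the signs of the $T_v$, hence a function $s_\epsilon$ on the grid.

\begin{lem}\label{tp}
If $s_\epsilon=0$, the joint eigenspace of $\epsilon$ reduces all minors. The restriction of the matrix to it is a sign change of a totally positive one.
\end{lem}
\begin{proof}
Let $E$ be the projection onto this eigenspace. Call a minor \emph{definite} if it commutes with $E$ and has constant sign on $EH$. Suppose that the five minors on the right of \eqref{plucker} are definite and that $T>0$ on $EH$. Then $\tau E=E\tau=0$, so $E$ commutes with $F_+$. Hence $x'$ is definite, with the common sign of $R$ and $S$.

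Suppose that this applies to all flips of time $n$. Then all terms of \eqref{T} at time $n$ have the same sign. Use the second summand at $(i\pm1,j)$ and the first one at $(i,j\pm1)$. Each diagonal term appears twice, so $y_{ij}(n+1)$ and $y_{ij}(n-1)$ have the same sign. The monomials of times $0$ and $1$ are positive on $EH$ by assumption. By induction and periodicity, all $P(i,j;m)$ are definite. Their signs $\epsilon(i,j;m)\in\FF$ satisfy
\begin{align*}
\epsilon(i,j;m)+\epsilon(i,j;m+1)&=\epsilon(i+1,j;m)+\epsilon(i-1,j;m+1)&&(0<i<N),\\
\epsilon(i,j;m)+\epsilon(i,j;m+1)&=\epsilon(i,j+1;m)+\epsilon(i,j-1;m+1)&&(0<j<N).
\end{align*}
For $0\leq i,j<N$ let $D(i,j;m):=\sum_{a,b\in\{0,1\}}\epsilon(i+a,j+b;m)$. The two equations give
$$D(i-1,j;m+1)=D(i,j;m)=D(i,j-1;m+1)\qquad(0<i,j<N).$$
So $D(i,j;0)$ depends only on $i+j$.

The minors $P(i,j;0)$ with $j\leq1$ or $i\geq N-1$ are $1$ and the entries of the first column and first row. After a sign change they are positive on $EH$. Then $D(i,0;0)=D(N-1,j;0)=0$. Hence all $D(i,j;0)$ vanish, and all $P(i,j;0)$ are positive on $EH$.

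For any other minor $J$, let $a$ be the least element of $[1,2N]\setminus J$, let $b$ be the least element of $J$ above $a$, and let $d=\max J$. There is $c\notin J$ with $b<c<d$. Write $J=Kbd$. Each of the five other minors in \eqref{plucker} has a larger $a$, or the same $a$ and a smaller $d-b$. By induction, $J$ is definite and positive on $EH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{tp} it is enough to show that $s_\epsilon=0$ for every occurring sign vector $\epsilon$ of $\cB_0$. In case b) this is Proposition \ref{key}.

Let $N\geq5$, and suppose that $\epsilon$ occurs and $s_\epsilon\neq0$. Let $V\subset\FF^{\cB_0}$ consist of the vectors vanishing on the frozen minors, so that $\dim V=(N-1)^2$.

\emph{A set of sign vectors that cannot occur.} The minors of the upper left $4\times4$ block form a real quantum $4\times4$ matrix. Extend its cluster from Section \ref{four} to a cluster $\cC$ of the whole matrix. Since $N\geq5$, none of the sixteen non-constant minors in the cluster of the block is frozen in $\cC$. Consider the three equations \eqref{bal} and the equation $s(o)=1$ for the block. They have solutions with any prescribed signs of the frozen minors of $\cC$: among the sixteen, let only $x_{b_0}$ be negative. By Proposition \ref{key} no solution occurs. By Lemma \ref{chain}\,c), the coset $\epsilon+V$ therefore contains a non-empty affine subspace $\mathcal A$ of codimension at most $4$, no point of which occurs.

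\emph{The orbit of $\epsilon$.} Make $\cB_0$ into a graph by joining each $x_v$ to the four minors in $T_v$. Because of the unitaries $\sigma_v$, the set of occurring sign vectors is invariant under the transvections of Theorem \ref{orbits}, with $B$ the grid. The grid contains an induced $E_6$, on the vertices $(3,1)$, $(2,1)$, $(2,2)$, $(2,3)$, $(3,3)$, $(1,2)$. As $\epsilon$ is not fixed, every non-fixed point of $\epsilon+V$ at which $Q$ takes the value $Q(\epsilon)$ occurs.

A fixed point of $\epsilon+V$ is determined by its values on the first row of the grid, so there are at most $2^{N-1}$ of them. For the same reason, the alternating form of $Q$ has rank at least $(N-1)(N-2)\geq12$ on $V$. On a subspace of codimension at most $4$ it still has rank at least $4$. So $Q$ is a non-constant polynomial of degree two on $\mathcal A$. Such a polynomial takes each value on at least a quarter of the points, here on at least $2^{(N-1)^2-6}>2^{N-1}$ points. Thus some point of $\mathcal A$ occurs, a contradiction.
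\end{proof}

\section{The case of odd $\pi/\hbar$}\label{odd}

To see that Definition \ref{def} does not by itself exclude the whole group, we consider the parameters of \cite{WZ}.

\begin{prop}
If $\pi/\hbar$ is an odd integer, then for every $N$ there is a full real quantum $N\times N$ matrix with $\det_q=1$.
\end{prop}
\begin{proof}
Here $\alpha=\pm1$. For a cluster $\cC$, let $\Lambda$ be its lattice of monomials and $E=\operatorname{Hom}(\Lambda,\FF)$. A \emph{frame} over $\cC$ consists of injective positive operators $|x|$, $x\in\cC$, satisfying (R1), together with a unital $*$-representation of $B(\ell^2E)$ commuting with them. The diagonal matrices define the signs of the minors. For $T\in\Lambda$ with $\pr T\Lambda\subset2\Z$, let $\beta_T$ be the translation of $E$ by $\frac12\pr T\cdot$. Put
$$\tau_T:=\alpha\beta_T\chi(T<0),\qquad \Phi(T):=F(T,\tau_T).$$

For a flip, $\tau_T$ is a reflection operator. Pull a frame back by the substitution $x'\mapsto S$ and conjugate it by $F_+^*$. This gives a frame over the new cluster, in which $x'$ extends $R+S$. Using $x'\mapsto R$ and $F_-^*$ gives the same frame. Indeed, by \eqref{pm} the two unitaries differ by $G\sigma^*$, where $G$ accounts for the moduli, and $\sigma=\chi(T>0)+\beta_T\chi(T<0)$ is the permutation of $E$ relating the two substitutions. Performing a flip in the first form and the reverse flip in the second, we see that they are mutually inverse.

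The graph of clusters and flips becomes simply connected when two kinds of cycles are filled in \cite{BW}. These are the squares formed by two flips as in Lemma \ref{flip}\,c), and the pentagons coming from $Gr(2,5)$ and $Gr(3,5)$. Transport around a square is trivial, because the two flips commute.

A pentagon has the exchange pattern of type $A_2$. Number the two flips at one of its vertices so that $\pr{T_1}{T_2}=2$, and choose all signs $+$. The monomials $\hat T_j$ along its two sides are then $(T_1,T_2)$ and $(T_2,T_1T_2,T_1)$. The two composite substitutions agree, since both give the max-plus transformation on the cone $\mu(T_1),\mu(T_2)<0$. It remains to see that
$$\Phi(T_2)\Phi(T_1)=\Phi(T_1)\Phi(T_1T_2)\Phi(T_2).$$
This is Theorem \ref{pent} with $R=T_1T_2$ and $S=T_2$, because $\alpha(\tau_R\tau_S+\tau_S\tau_R)=\tau_{T_1}$.

So one frame determines a frame over every cluster. The clusters containing a given minor are connected by flips that do not change it \cite{OS}. Hence every minor is represented by a well-defined operator, and (R1) and (R2) hold. Since $\det_q$ is central, we may start with $|\det_q|=1$ and restrict to the subspace where $\det_q>0$. The resulting matrix is full.
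\end{proof}

\section{Appendix}

This section states the results from the literature that were used above.

\medskip\noindent
{\bf The quantum exponential function} \cite{W2}. The function
$$V(z)=\exp\Bigl\{\frac1{2\pi i}\int_0^\infty\log(1+a^{-2\pi/\hbar})\frac{da}{a+e^{-z}}\Bigr\},\qquad|\operatorname{Im}z|<\pi,$$
extends meromorphically to $\mathbb C$. For a constant $C$ of modulus one it satisfies
$$V(z)V(-z)=Ce^{z^2/2i\hbar},\qquad V(z+\pi i)=(1+e^{2\pi z/\hbar})V(z-\pi i).$$
The quantum exponential function is
\begin{equation}\label{F}
F(r,\varrho)=\begin{cases}V(\log r),& r>0,\ \varrho=0,\\
(1+i\varrho|r|^{\pi/\hbar})\,V(\log|r|-\pi i),& r<0,\ \varrho=\pm1.\end{cases}
\end{equation}
It has modulus one and tends to $1$ as $r\to0$. For $r=-e^x$ the second functional equation gives
$$F(r,\varrho)F(r^{-1},\varrho)=i\varrho\,e^{\pi x/\hbar}\,V(x-\pi i)V(-x+\pi i).$$
By the first one, with $\alpha=ie^{i\pi^2/2\hbar}$,
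\begin{equation}\label{inv}
F(r,\varrho)F(r^{-1},\varrho)=Ce^{(\log|r|)^2/2i\hbar}\cdot\begin{cases}1,&r>0,\\ \alpha\varrho,&r<0.\end{cases}
\end{equation}

In the next two theorems, $R$ and $S$ are injective self-adjoint operators, the sign of each commutes with the other operator, and $|R|^{is}S|R|^{-is}=e^{\hbar s}S$. We put $T=e^{i\hbar/2}S^{-1}R$. A \emph{reflection operator} is a self-adjoint $\tau$ that anticommutes with $R$ and $S$ and satisfies $\tau^2=\chi(T<0)$.

\begin{thm}[{\cite[Section 5]{W2}}]\label{ext}
The map $\tau\mapsto F(T,\tau)^*SF(T,\tau)$ is a bijection from the set of reflection operators onto the set of self-adjoint extensions of $R+S$.
\end{thm}

\begin{thm}[{\cite[Theorem 6.1]{W2}}]\label{pent}
Let $\rho_R,\rho_S$ be self-adjoint, with $\rho_R^2=\chi(R<0)$ and $\rho_S^2=\chi(S<0)$. Assume that $\rho_R$ commutes with $R$ and anticommutes with $S$, and that $\rho_S$ commutes with $S$ and anticommutes with $R$. Then $\tau=\alpha\rho_R\rho_S+\bar\alpha\rho_S\rho_R$ is a reflection operator, and
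$$F(R,\rho_R)F(S,\rho_S)=F(T,\tau)^*F(S,\rho_S)F(T,\tau).$$
\end{thm}

\medskip\noindent
{\bf Bernstein elements} (see \cite{Ch}). The Artin group of type $\tilde A_7$ has generators $g_i$, $i\in\Z/8$. Consecutive generators braid and the others commute. Extend the group by an element $\omega$ of infinite order with $\omega g_i\omega^{-1}=g_{i+1}$. Then the elements
\begin{equation}\label{bern}
Y_i:=g_{i-1}\cdots g_1\,\omega\,g_7^{-1}\cdots g_i^{-1},\qquad 1\leq i\leq8,
\end{equation}
commute with each other. For $1\leq i\leq7$ we have $g_iY_ig_i=Y_{i+1}$, and $g_i$ commutes with $Y_iY_{i+1}$ and with $Y_j$ for $j\neq i,i+1$. The ratios $Y_iY_j^{-1}$ lie in the Artin group, and in the kernel of its homomorphism $g_i\mapsto(i,i+1)$ to the symmetric group $S_8$.

\medskip\noindent
{\bf Transvections.} Let $\Sigma$ be a finite graph and $B$ a set of its vertices. For $b\in B$, the \emph{transvection} at $b$ acts on $\epsilon\in\FF^\Sigma$ by adding to $\epsilon_b$ the sum of the $\epsilon_a$ over the neighbours $a$ of $b$. Let $\Gamma$ be the group generated by these transvections. It preserves the cosets of $\FF^B$ and the quadratic form
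$$Q(\epsilon)=\sum_a\epsilon_a^2+\sum_{\{a,b\}\text{ an edge}}\epsilon_a\epsilon_b .$$

\begin{thm}[{\cite[Section 6]{SSVZ}}]\label{orbits}
Assume that the graph induced on $B$ is connected and contains the Dynkin diagram $E_6$ as an induced subgraph. If two vectors not fixed by $\Gamma$ lie in the same coset of $\FF^B$ and have the same value of $Q$, then they lie in the same $\Gamma$-orbit.
\end{thm}

\end{document}
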